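\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\siminf}{siminf}
\DeclareMathOperator{\simsup}{simsup}
\newcommand{\lo}{\underline{U}}
\newcommand{\hi}{\overline{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ax}[1]{\par\vspace{1.5mm}\noindent #1}

\title{A Short Proof of the Simple Bounds Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker with Simple Bounds preferences ranks acts with at most $N$ values by expected utility, and compares other acts through upper and lower bounds with at most $N$ values. I give a short, elementary proof of Valenzuela-Stookey's axiomatic characterization of these preferences, in both directions. The main observation is that mixing an act with a binary act and then rescaling changes its value on a single cell. Certainty equivalents can therefore be transferred between acts with no induction over coarser partitions. The only outside result used is the mixture space theorem. Two of the original axioms turn out to be redundant.
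\end{abstract}

A decision maker with incomplete preferences may have certainty equivalents for some acts and not for others. \citet{vs}, henceforth VS, calls the former acts \textit{well-understood}, and gives axioms under which they are the acts that take at most $N$ utility values outside a null event. The main theorem of that paper (its Theorem 2, which builds on its Theorem 1) describes the whole preference relation. An act $f$ is weakly preferred to $g$ exactly when $f$ dominates $g$ state by state, or the best $N$-valued act below $f$ has at least the expected utility of the worst $N$-valued act above $g$.

The difficulty is that several of the axioms assert only that \textit{some} act with a given partition is well-understood. One has to pass from that act to all acts with the same partition, then to all partitions of the same size, and finally produce a single probability. VS does this by an induction over coarsenings, an algorithm for moving between partitions, and an application of the subjective expected utility theorem to each partition.

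This paper shortens each step. For the first and longest, a one-line identity shows that any cell of a well-understood act may be raised unless it is the lowest, and lowered unless it is the highest. These moves reach every act on the partition. For the second, at most two transfers bring two pieces of the state space into the same cell, after which they can be treated as one piece. For the third, the certainty equivalent is additive, so the probability of an event can be defined as the certainty equivalent of its indicator. The argument never uses the coarsening axiom A1. A separate short argument removes the null-event axiom A4 as well.

Section \ref{sec:model} fixes the setting. Section \ref{sec:understood} describes the well-understood acts, and Section \ref{sec:main} gives the representation. Section \ref{sec:lit} discusses earlier work. All proofs are in Appendix \ref{app}. Proposition \ref{prop:partition} and Theorems \ref{thm:N} and \ref{thm:main} carry the same numbers as in VS.

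\section{The model}\label{sec:model}

The setting, due to \citet{aa}, and all of the axioms are taken from VS. The notation is:
\begin{itemize}
\item $L$: the finitely supported lotteries on an outcome set $Z$.
\item $\Sigma$: an algebra of events on a state space $\Omega$.
\item $F$: the \textit{acts}, that is, the measurable maps $\Omega\to L$ with finite range.
\item $f_Eg$: the map that agrees with $f$ on the event $E$ and with $g$ off $E$.
\end{itemize}
Lotteries are identified with constant acts. Partitions consist of finitely many nonempty events, called \textit{cells}, and probabilities are finitely additive. The primitive is a relation $\succsim$ on $F$. Write $f\geq g$ when $f(\omega)\succsim g(\omega)$ in every state.

\ax{\textbf{Basic Conditions}}
\ax{PREORDER:} Reflexivity and transitivity hold.
\ax{MONOTONICITY:} If $f\geq g$ then $f\succsim g$.
\ax{ARCHIMEDEAN CONTINUITY:} Given acts $f,g,h$, the weights $\lambda\in[0,1]$ with $\lambda f+(1-\lambda)g\succsim h$ form a closed set, as do those with $h\succsim\lambda f+(1-\lambda)g$.
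\ax{NONTRIVIALITY:} Some pair of acts is strictly ranked.
\ax{C-COMPLETENESS:} Any two constant acts are comparable.
\ax{WEAK C-INDEPENDENCE:} For an act $f$, constants $c,d$ and $\alpha\in(0,1)$, $f\succsim c$ is equivalent to $\alpha f+(1-\alpha)d\succsim\alpha c+(1-\alpha)d$, and likewise for $\precsim$.
\vspace{1.5mm}

The mixture space theorem \citep{hm} concerns a complete and transitive relation on a convex set. If the relation is continuous in the sense above, and $l\sim l'$ implies $\frac12l+\frac12m\sim\frac12l'+\frac12m$ for all $m$, then it is represented by an affine function, unique up to positive affine transformations. Under the Basic Conditions, lotteries are therefore ranked by $v(l)=E_lu$ for some $u:Z\to\mathbb R$. By Monotonicity and Nontriviality $u$ is not constant. Normalize it so that $0$ is interior to the interval $I=v(L)$.

Acts with the same utility profile $v\circ f$ are indifferent, by Monotonicity, so I identify each act with its profile. If $B$ denotes the space of measurable real functions on $\Omega$ with finite range, the acts are then the members of $B$ with values in $I$. The \textit{partition of} $f\in B$ consists of its level sets, and $f(T)$ is its value on the cell $T$. A function is \textit{$N$-simple} if it has at most $N$ cells, and \textit{binary} if it has at most two.

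\section{Characterizing the well-understood acts}\label{sec:understood}

An act is \textit{well-understood} if it is indifferent to a constant. Call a partition \textit{understood} if it is the partition of at least one well-understood act.

\ax{\textbf{Simplicity Conditions (part 1)}}
\ax{A0.} For each event $E\neq\varnothing,\Omega$ there are constants $c\succ d$ such that $c_Ed$ is well-understood.
\ax{A1.} Coarsenings of understood partitions are understood.
\ax{A2.} Suppose that $f$ and $g$ are well-understood, where $g$ is obtained by replacing $f$, on a union of its cells, with a single value of $f$. Then $\alpha f+(1-\alpha)g$ is well-understood for each $\alpha\in(0,1)$.
\vspace{1.5mm}

It helps to remove the boundary of $I$ from the problem. Let $W$ be the set of $f\in B$ such that $\varepsilon f$ is a well-understood act for some $\varepsilon>0$, and define $U(f)$ by $\varepsilon f\sim\varepsilon U(f)$.

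\begin{lemma}\label{lem:affine}
Under the Basic Conditions, if $f\in W$ then $\varepsilon f\sim\varepsilon U(f)$, with the same number $U(f)$, for every $\varepsilon>0$ such that $\varepsilon f$ is an act. Moreover $af+b\in W$ and $U(af+b)=aU(f)+b$ for all $a>0$ and $b\in\mathbb R$.
\end{lemma}

Thus the acts in $W$ are the well-understood acts, and $U$ gives their certainty equivalents. Under A0, $W$ contains every binary function. The axioms on well-understood acts can be applied to members of $W$, by first multiplying all the functions involved by one small $\varepsilon$.

\begin{proposition}\label{prop:partition}
Assume the Basic Conditions, A0 and A2. If $\tau$ is understood, then $W$ contains every $\tau$-measurable function.
\end{proposition}

To see where this comes from, let $T$ be a cell of $f\in W$ and let $a$ be another value of $f$. Mixing $f$ with the binary function $f_Ta$ leaves $T$ fixed and contracts every other cell towards $a$. An affine map undoes the contraction, and the net effect is that $T$ alone has moved away from $a$.

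The remaining conditions link different partitions. An event $E$ is \textit{null} if there are no constants $c,c',d$ with $c_Ed\succ c'_Ed$.

\ax{\textbf{Simplicity Conditions (part 2)}}
\ax{A3.} An understood partition remains understood when two of its non-null cells are replaced by any two cells with the same union.
\ax{A4.} Altering a well-understood act on a null event gives an act indifferent to it.

\begin{theorem}\label{thm:N}
Assume the Basic Conditions, A0 and A2--A4. For some $N\in\{2,3,\dots,\infty\}$, the well-understood acts are exactly those with at most $N$ non-null cells.
\end{theorem}

\section{Main result: the representation}\label{sec:main}

Two more axioms are needed. The first restricts independence to well-understood acts.

\ax{S-INDEPENDENCE:} For $\alpha\in(0,1)$, $f\succsim g$ is equivalent to $\alpha f+(1-\alpha)h\succsim\alpha g+(1-\alpha)h$, provided that $f,g,h$ and both mixtures are well-understood.

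\begin{proposition}\label{prop:eu}
Assume the Basic Conditions, A0, A2 and S-Independence. Then $P(E)=U(\one_E)$ is a probability, and $U(f)=\int f\,dP$ for all $f\in W$. An event is null iff it has probability zero.
\end{proposition}

The second axiom governs all other comparisons.

\ax{UNIFORM COMPARABILITY:} When $f\geq g$ fails, $f\succsim g$ is equivalent to the existence of well-understood acts $h,k$ with $f\geq h\succsim k\geq g$.
\vspace{1.5mm}

Now take as parameters a non-constant $u:Z\to\mathbb R$, a probability $P$ on $\Sigma$, and $N\in\{2,3,\dots,\infty\}$, and identify acts with their profiles under $u$. Let $\siminf_{N,f}$ be the set of maximizers of $\int h\,dP$ among the $N$-simple acts with $h\leq f$ almost everywhere. Let $\simsup_{N,f}$ be the set of minimizers among those with $h\geq f$ almost everywhere. Denote the two optimal values by $\lo(f)$ and $\hi(f)$.

\begin{definition}
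The triple $(P,u,N)$ is a \textbf{Simple Bounds representation} of $\succsim$ if, for all acts $f$ and $g$,
\begin{equation}\label{eq:rep}
f\succsim g\quad\Longleftrightarrow\quad f\geq g\ \text{ pointwise, or }\ \lo(f)\geq\hi(g).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
For a relation $\succsim$ on $F$, statements i and ii are equivalent.
\begin{enumerate}[label=\roman*.]
\item The \textbf{Basic Conditions}, the \textbf{Simplicity Conditions} A0--A4, \textbf{S-Independence} and \textbf{Uniform Comparability} hold.
\item There is a Simple Bounds representation $(P,u,N)$ of $\succsim$.
\end{enumerate}
When they hold, $\succsim$ determines $P$, and determines $u$ up to a positive affine transformation. Both $\siminf_{N,f}$ and $\simsup_{N,f}$ are nonempty for every act $f$.
\end{theorem}

\subsection{Discussion of the statement}

Two conventions have been made explicit. First, the range of $N$ is the one in Theorem 1 of VS, although the definition of the representation there says only that $N$ is an integer. The value $\infty$ is needed for ordinary expected utility with a nonatomic prior. The value $1$ violates A0 as soon as some event has probability strictly between $0$ and $1$.

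Second, VS describes the bounds both through the parameters, as above, and through $\succsim$, as the best or worst $N$-simple acts that bound $f$ off a null event. I use the first description so that the right side of \eqref{eq:rep} does not refer to $\succsim$. The proof shows that under either i or ii the null events are those of probability zero, and the $N$-simple acts are ranked by expected utility. The two descriptions therefore give the same sets.

\subsection{Dropping two axioms}\label{sec:drop}

The proof that i implies ii does not use A1. The next result, which is not needed for Theorem \ref{thm:main}, disposes of A4.

\begin{proposition}\label{prop:A4}
The Basic Conditions, A0, A2, A3 and S-Independence imply A4. Hence Theorem \ref{thm:main} remains true when A1 and A4 are both deleted from i.
\end{proposition}

VS also states a variant without A3 and A4 (Theorem 3 there), in which a family of partitions takes the place of $N$. I do not treat that variant, but Propositions \ref{prop:partition} and \ref{prop:eu} hold under its hypotheses.

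\section{Related Literature}\label{sec:lit}

The model, Theorems \ref{thm:N} and \ref{thm:main}, and Proposition \ref{prop:partition} are due to VS, with A1 among the hypotheses. I know of no earlier proof other than the one given there, and I keep its order of steps. Changing an act one cell at a time is also an idea of VS. There the act is mixed with acts that have one cell fewer, and these are supplied by A1 and an induction on the number of cells. Mixing only with binary acts, and rescaling afterwards, is what removes both. The device of extending a certainty equivalent by homogeneity is standard \citep{gs,schmeidler}. Here it replaces the case analysis for binary acts in VS and the separate treatment of best and worst lotteries.

The combinatorial fact behind Theorem \ref{thm:N} is known. VS proves it with a two-case algorithm and an argument that the algorithm cannot cycle, based on the observation that merged pieces stay merged. Lemma \ref{lem:glue} turns that observation into an induction. Connectivity results for partitions of general graphs are given by \citet{switch} for transfers of single vertices, and by \citet{recom} for the moves in A3.

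Defining probability as the price of an indicator goes back to \citet{definetti}. It spares us from applying the theorem of \citet{aa} to each partition and reconciling the resulting priors. The rounding argument in Lemma \ref{lem:bounds} is a finite counterpart of the ``Lebesgue approach'' of VS. That approach treats all bounded measurable functions, which is more than Theorem \ref{thm:main} requires. The verification that the representation satisfies the axioms is not written out in VS, and is included below.

\appendix
\section{Appendix: Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:affine}}

It suffices to show that if $f$ and $g=af+b$ are acts, with $a>0$ and $f\sim c$, then $g\sim ac+b$. Monotonicity gives $\min f\leq c\leq\max f$, so $ac+b\in I$. For small $\delta>0$, the act $\delta g$ is the mixture of $f$, with weight $\delta a$, and the constant $\delta b/(1-\delta a)\in I$. Hence $\delta g\sim\delta(ac+b)$ by Weak C-Independence. But $\delta g$ is also a mixture of $g$ and $0$, so the same axiom gives $g\sim ac+b$. \qed

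\subsection{Proof of Proposition \ref{prop:partition}}

Let $T$ be a cell of $f\in W$, and let $a$ be a value of $f$. The binary function $f_Ta$ is in $W$. By A2 and Lemma \ref{lem:affine}, for every $\alpha\in(0,1)$,
\[
f+\frac{1-\alpha}{\alpha}\,\bigl(f(T)-a\bigr)\one_T
\;=\;\frac{\alpha f+(1-\alpha)f_Ta-(1-\alpha)a}{\alpha}\;\in\;W.
\]
Taking $a=\min f$ or $a=\max f$ shows that, without leaving $W$, \textit{any cell but the lowest can be raised by any amount, and any cell but the highest can be lowered by any amount.}

Now let $f\in W$ have partition $\tau$, and let $g$ be $\tau$-measurable. We may assume that $g$ is not binary, so $\tau$ has at least three cells. Let $M\in\tau$ be a cell on which $g$ is minimal. If $M$ is the highest cell of $f$, raise a middle cell above it. Then lower $M$ below all other cells. The partition of $f$ is still $\tau$. After applying positive affine maps to $f$ and to $g$, we have $f(M)=g(M)=0$, all other values of $f$ lie in $(0,1)$, and all nonzero values of $g$ exceed $1$.

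Replace $f$ by $g$ on the cells $T\neq M$ of $\tau$, one at a time, starting with those on which $g>0$. Old values lie in $(0,1)$ and new ones do not, so $T$ is still a cell of the current function when its turn comes. If $g(T)>0$ we raise $T$, which is allowed because $M$ is lower. If $g(T)=0$ we lower $T$, which is allowed because some cell has already been raised above $1$. Thus $g\in W$. \qed

\subsection{Proof of Theorem \ref{thm:N}}

If an event $D$ lies in the union of two null events, two applications of A4 give $c_Dd\sim d$ for all constants $c,d$, so $D$ is null. Null events are thus closed under subevents and finite unions. Since $u$ is not constant, $\Omega$ is non-null.

\begin{lemma}\label{lem:glue}
Let $\pi$ be a partition with no null cells, and let $\sigma,\tau$ be coarsenings of $\pi$ with $|\sigma|\leq|\tau|$. If $\tau$ is understood, so is $\sigma$.
\end{lemma}

\begin{proof}
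Call the cells of $\pi$ \textit{pieces}, and induct on their number. If $\tau=\pi$, apply Proposition \ref{prop:partition}. Otherwise $|\sigma|\leq|\tau|<|\pi|$, so some cell of $\tau$ has several pieces, and some cell of $\sigma$ contains two pieces $X,Y$.

By A3, $\tau$ stays understood, and keeps its size, when a cell with several pieces gives one of them to another cell. If $X$ is alone in its cell of $\tau$, give that cell a second piece. Then move $X$ to the cell of $Y$, unless it is already there. Both $\sigma$ and the new $\tau$ now coarsen the partition obtained from $\pi$ by merging $X$ and $Y$, and the induction hypothesis applies.
\end{proof}

If $W=B$, take $N=\infty$. Otherwise choose $g\notin W$ with the fewest non-null cells, say $N+1$. A function with at most two non-null cells agrees with a binary function off a null event, so $N\geq2$ by A4. It remains to rule out an $f\in W$ with more than $N$ non-null cells.

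Given such an $f$, take the common refinement of the partitions of $f$ and $g$. Absorb all its null cells into one non-null cell $C$, redefining $f$ and $g$ on them to be $f(C)$ and $g(C)$. This affects neither the numbers of non-null cells nor, by A4, membership of $W$. The resulting partition $\pi$ has no null cells, so the partitions $\tau$ of $f$ and $\sigma$ of $g$ satisfy $|\sigma|=N+1\leq|\tau|$. Lemma \ref{lem:glue} and Proposition \ref{prop:partition} give $g\in W$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:eu}}

Suppose that $f$, $g$ and $f+g$ lie in $W$, scaled so that $f$ and $g$ are acts. Both $\frac12f+\frac12g$ and $\frac12U(f)+\frac12g$ are well-understood by Lemma \ref{lem:affine}, so they are indifferent by S-Independence. Hence $U(f+g)=U(f)+U(g)$.

Indicators are binary, so $P$ is additive. Also $P\geq0$ by Monotonicity, and $P(\Omega)=1$. Let $f\in W$, translated so that $f\geq0$. All partial sums of $f=\sum_Tf(T)\one_T$, taken over the cells of $f$, are in $W$ by Proposition \ref{prop:partition}. Therefore $U(f)=\sum_Tf(T)P(T)$. In particular $c_Ed\succ c'_Ed$ iff $(c-c')P(E)>0$, so $E$ is null iff $P(E)=0$. \qed

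\subsection{Proof of Theorem \ref{thm:main}}

Both directions use the following facts, which do not involve preferences. Given $P$ and $N$, let $S$ be the set of $f\in B$ with at most $N$ cells of positive probability. These are the functions that equal an $N$-simple function almost everywhere (a.e.). For $f\in B$ put
\[
\lo(f)=\sup\Bigl\{\int h\,dP:\ h\in B\text{ is $N$-simple and }h\leq f\text{ a.e.}\Bigr\},\qquad \hi(f)=-\lo(-f).
\]

\begin{lemma}\label{lem:bounds}
The following hold for $\lo$, and symmetrically for $\hi$.
\begin{enumerate}[label=(\alph*)]
\item The supremum is attained by some $h$ with values in $f(\Omega)$.
\item $\lo$ is monotone, commutes with positive affine maps, and is continuous in the supremum norm.
\item $\lo(f)\leq\int f\,dP$, with equality iff $f\in S$.
\item $\lo(f)=\max\{\int h\,dP: h\in S,\ h\leq f\}$, and some maximizer has values in $f(\Omega)$.
\end{enumerate}
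\end{lemma}

\begin{proof}
(a) Let $h$ be feasible. Truncate it at $\max f$, and round each of its values up to the nearest value of $f$. Then, on each cell $T$ of $f$, replace $h$ by the largest element of $h(\Omega)$ not exceeding $f(T)$. (If there is none then $P(T)=0$, and any element will do.) These steps preserve feasibility and do not lower the integral. The result is one of the finitely many maps from the cells of $f$ to $f(\Omega)$.

(b) The first two properties are immediate from the definition, and together they give $|\lo(f)-\lo(g)|\leq\max|f-g|$.

(c) A maximizer $h$ satisfies $h\leq f$ a.e. As both have finite range, their integrals agree iff $h=f$ a.e. A feasible $h$ with this property exists iff $f\in S$.

(d) If $h\in S$ and $h\leq f$, then $\int h\,dP=\lo(h)\leq\lo(f)$. For $h$ as in (a), the function $\min(h,f)$ equals $h$ a.e., so it lies in $S$ and attains the bound.
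\end{proof}

By (a), these definitions of $\lo$ and $\hi$ agree on acts with those of Section \ref{sec:main}, and $\siminf_{N,f}$ and $\simsup_{N,f}$ are always nonempty. Consider the statement
\begin{equation}\label{eq:star}
\text{the well-understood acts are the acts in $S$, and $\succsim$ ranks them by $\textstyle\int f\,dP$.}
\end{equation}
When \eqref{eq:star} holds, (d) shows that $\lo(f)\geq\hi(g)$ iff $f\geq h\succsim k\geq g$ for some well-understood $h,k$. So, given \eqref{eq:star} and Monotonicity, Uniform Comparability is equivalent to \eqref{eq:rep}.

\vspace{2mm}
\noindent\textit{Part 1: i implies ii.} Theorem \ref{thm:N} and Proposition \ref{prop:eu} provide $N$ and $P$ for which \eqref{eq:star} holds, and \eqref{eq:rep} follows.

\vspace{2mm}
\noindent\textit{Part 2: ii implies i.} By \eqref{eq:rep} and (c), constants are ranked by their utility. This gives C-Completeness, Nontriviality, Monotonicity and reflexivity. If $f\succsim g\succsim h$, then either both comparisons hold by dominance and $f\geq h$, or $\lo(f)\geq\hi(h)$, because $\lo$ and $\hi$ are monotone and $\lo\leq\hi$. So $\succsim$ is transitive. Each of the two alternatives in \eqref{eq:rep} is a closed condition by (b), which gives Archimedean Continuity. For a constant $c$, \eqref{eq:rep} reduces to
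\[
f\succsim c\iff\lo(f)\geq c,\qquad\qquad c\succsim f\iff c\geq\hi(f).
\]
With (b) this gives Weak C-Independence. With (c) it shows that $f\sim c$ iff $f\in S$ and $c=\int f\,dP$, which proves \eqref{eq:star}.

Uniform Comparability and S-Independence follow from \eqref{eq:star}. Binary acts lie in $S$, so A0 holds and the null events are those of probability zero. A change on such an event affects neither the integral nor membership of $S$, which gives A4. The operations in A1, A2 and A3 cannot increase the number of cells of positive probability, and every partition is the partition of some act, so these axioms hold too.

\vspace{2mm}
\noindent\textit{Part 3: uniqueness.} In any representation $E_lu$ ranks the lotteries, so $u$ is unique up to a positive affine transformation by the mixture space theorem. For constants $c>d$, Part 2 gives $c_Ed\sim P(E)c+(1-P(E))d$, which determines $P(E)$. \qed

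\subsection{Proof of Proposition \ref{prop:A4}}

By Proposition \ref{prop:eu} it suffices to show that $g\in W$ whenever $g=f$ a.e.\ for some $f\in W$. By Monotonicity, a function lying between two members of $W$ with the same integral is itself in $W$. If $g$ equals a constant $c$ a.e., it lies between two binary functions that equal $c$ a.e., and we are done.

Otherwise, absorb the null cells of $f$ into a non-null cell. The resulting partition $\tau$ is understood by Proposition \ref{prop:partition}. It has at least two cells, none of them null, and $g$ is a.e.\ constant on each. Splitting finitely many null events off its non-null cells gives a refinement of the partition of $g$. By Proposition \ref{prop:partition}, we need only check that each split keeps the partition understood.

So let $T,T'$ be distinct non-null cells of an understood partition, and let $D\subset T$ be nonempty and null. Choose $h$ with this partition and with $h(T)<h(T')$, and let $k$ be $h$ raised to $h(T')$ on $D$. By Proposition \ref{prop:partition} and A3, both $h$ and $k$ are in $W$, and they have the same integral. Hence $x_Dh\in W$ whenever $h(T)<x<h(T')$. For $x\notin h(\Omega)$ this function has the required partition. \qed

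\end{document}
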